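\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Exact variance decay rates and optimal temperatures\\ for infinite swapping in the low temperature limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
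\maketitle

\begin{abstract}
Infinite swapping is the limit of parallel tempering as the swap rate tends to infinity. We find the exact low temperature decay rate of the variance of its estimator of a rare event probability, for all temperature ratios and all potentials with finitely many local minima. The earlier results were lower bounds on this rate and assumed a large deviation principle on path space, which we do not need. We then optimize the exact rate. Every optimal sequence of temperatures is geometric, with ratio $2$, apart from its $r$ highest members, where $r$ is explicit and depends only on the potential. For two wells $r=1$, but with three wells any value of $r$ can be required. Whatever the potential, the optimal performance gap is at most twice the gap for independent samples.
\end{abstract}

\section{Introduction}

Markov chain Monte Carlo (MCMC) is slow at low temperature for two reasons. The chain is trapped in the wells of the potential, and the events of interest are often rare under the target distribution itself. \emph{Parallel tempering} (PT) \cite{SW,Gey} addresses both by running $K$ replicas at temperatures $\eps/\alpha_1\le\dots\le\eps/\alpha_K$, with $\alpha_1=1$, and letting them exchange positions. \emph{Infinite swapping} (INS) \cite{DLPD} is its limit as the exchange rate grows. In either method one has to choose the ratios $\alpha_\ell$.

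Dupuis and Wu \cite{DW} posed this choice as an optimization problem in the limit $\eps\to0$. One estimates a probability of order $e^{-a/\eps}$ and measures performance by the exponential decay rate of the variance per unit time, for which the benchmark is $2a$. Using the theory of \cite{DW2}, they proved that for $\alpha_\ell=2^{1-\ell}$ this rate is at least
\begin{equation}\label{eq:old}
2a-2^{1-K}(a+B).
\end{equation}
Here $B$ comes from a minimization over graphs and grows linearly in $K$ \cite[Theorem 4.12 and Remark 6.4]{DW}. The theorem assumes a uniform large deviation principle for the INS process, whose proof is only sketched. For two wells they optimized a finer lower bound, which they expected to be tight, and found a geometric sequence except for the highest temperature. The true rate, and the optimal temperatures for a general potential, were left open.

In this paper we compute the rate exactly, for every choice of ratios and with no large deviation hypothesis. For geometric ratios the formula shows that $B$ can be replaced by the critical depth $h^*$ of the potential, whereas the constant in \eqref{eq:old} is at least $Kh^*$. The best possible gap to the benchmark lies between $2^{1-K}a$ and $2^{2-K}a$, however deep the wells are. We describe the structure of all optimal ratios and reduce their computation to an explicit problem whose size does not depend on $K$. Two expectations suggested by \cite{DW} turn out to be false. The two well bound is not always tight, and with three wells the optimal sequence can depart from the geometric one at any distance from the highest temperature. Finally, we find how fast PT must swap in order to match INS.

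The ratios $2^{1-\ell}$ first appeared in the work of Dupuis, Wu and Snarski \cite{DWS}. They are optimal when the replicas are sampled independently, and the gap is then $2^{1-K}a$. Functional inequalities were applied to INS by Menz, Schlichting, Tang and Wu \cite{MSTW}, who obtained Eyring--Kramers estimates of the spectral gap for $K=2$. Recent spectral gap bounds for PT are in \cite{Son,Rud}. A spectral gap does not determine the variance of a particular estimator, and we work instead with the variational formula for that variance \cite{KV}. Our path estimates are of the kind introduced by Holley, Kusuoka and Stroock \cite{HKS}, and we label wells as is customary in metastability \cite{BGK}. The two main steps are a tensor product expansion over wells, which bounds the variance from above, and a product test function, which attains that bound.

Section \ref{sec:problem} formulates the problem and Section \ref{sec:mcmc} defines the algorithms. The results are stated in Section \ref{sec:results}. The formula for the rate is proved in Section \ref{sec:proof}, and Section \ref{sec:opt} treats its optimization and gives examples. The Appendix contains the proofs for finite simulation times and finite swap rates.

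\section{Problem formulation}\label{sec:problem}

The state space $M$ is a compact connected smooth Riemannian manifold without boundary, for example the torus that results from periodic boundary conditions. We write $dx$ for its volume measure. The quantity to be estimated is $\mu^\eps(A)$, where
\[
\mu^\eps(dx)\doteq e^{-V(x)/\eps}dx/Z^\eps .
\]
For a Borel set $S$ let $V(S)$ be the essential infimum of $V$ on $S$, with $V(S)=\infty$ if $S$ is null. This is the ordinary infimum when $S$ is the closure of its interior. The following is assumed throughout.

\begin{condition}\label{con}
The potential $V\in C^2(M)$ has finitely many local minimizers $y_1,\dots,y_N$, numbered so that $0=V(y_1)\le\dots\le V(y_N)$. The set $A$ is Borel and $a\doteq V(A)\in(0,\infty)$.
\end{condition}

Critical points may be degenerate, and the global minimum need not be unique.

We write $X\lesssim Y$ if $X\le e^{o(1)/\eps}Y$ as $\eps\to0$, where $o(1)$ depends only on $M$, $V$, $A$ and the ratios $\alpha_\ell$. We write $X\simeq Y$ if also $Y\lesssim X$. By Laplace's principle, $Z^\eps\simeq1$, and $\mu^\eps(S)\simeq e^{-V(S)/\eps}$ for each of the finitely many sets $S$ to which we apply it.

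\section{Accelerated MCMC}\label{sec:mcmc}

Fix $K\ge2$ and $\al$ in $\Delta\doteq\{1=\alpha_1\ge\dots\ge\alpha_K>0\}$. Put $\mu_\ell\doteq\mu^{\eps/\alpha_\ell}$ and $\pi\doteq\mu_1\times\dots\times\mu_K$. We use the same letter for a measure and its density. For $\bx\in M^K$ and a permutation $\sigma\in\Sigma_K$, let $\bx_\sigma\doteq(x_{\sigma(1)},\dots,x_{\sigma(K)})$.

\subsection{Parallel tempering}

In PT the $\ell$th replica is a diffusion with generator $(\eps/\alpha_\ell)\Delta_M-\nabla V\cdot\nabla$. Let $\bx^\ell$ be $\bx$ with coordinates $\ell$ and $\ell+1$ exchanged. The system jumps from $\bx$ to $\bx^\ell$ with intensity $\Lambda\,(1\wedge\pi(\bx^\ell)/\pi(\bx))$. It is reversible for $\pi$, with Dirichlet form $\E_0+\Lambda\J$, where
\[
\E_0(g)\doteq\sum_{\ell=1}^K\frac{\eps}{\alpha_\ell}\int|\nabla_\ell g|^2d\pi,\qquad
\J(g)\doteq\frac12\sum_{\ell=1}^{K-1}\int[\pi(\bx)\wedge\pi(\bx^\ell)]\,[g(\bx^\ell)-g(\bx)]^2d\bx .
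\]
The usual estimator is the time average of $F(\bx)\doteq1_A(x_1)$.

\subsection{Infinite swapping}

Define
\[
w(\bx)\doteq\frac{\pi(\bx)}{\sum_\sigma\pi(\bx_\sigma)},\qquad
\gamma_i(\bx)\doteq\sum_\sigma\frac{w(\bx_\sigma)}{\alpha_{\sigma^{-1}(i)}}\in[1,1/\alpha_K],\qquad
\nu(\bx)\doteq\frac1{K!}\sum_\sigma\pi(\bx_\sigma).
\]
The INS process $\bX$ is the diffusion on $M^K$ with generator $\sum_i[\eps\gamma_i\Delta_{x_i}-\nabla V(x_i)\cdot\nabla_i]$. Since $\eps\nabla_i(\gamma_i\nu)=-\nu\nabla V(x_i)$, it is reversible for $\nu$, with Dirichlet form
\[
\E(g)\doteq\eps\sum_i\int\gamma_i|\nabla_ig|^2d\nu .
\]
The INS estimator is
\[
\theta^{\eps,T}\doteq\frac1T\int_0^Tf(\bX(t))\,dt,\qquad f(\bx)\doteq\sum_\sigma w(\bx_\sigma)1_A(x_{\sigma(1)}).
\]
If $g$ is symmetric in its $K$ arguments, a change of variables gives $\E(g)=\E_0(g)$ and $\Cov_\nu(f,g)=\lambda(g)$, where
\[
\lambda\doteq\lambda_1\times\mu_2\times\dots\times\mu_K,\qquad\lambda_1(dx)\doteq(1_A(x)-\mu^\eps(A))\,\mu^\eps(dx).
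\]

\subsection{Performance measure}

Let $\sigma_\eps^2\doteq\lim_{T\to\infty}T\Var_\nu(\theta^{\eps,T})$. For a stationary reversible process with a spectral gap, the asymptotic variance of the time average of a bounded function $f$ is $2\sup_g\Cov(f,g)^2/\E(g)$. The supremum is over nonconstant $g$ of finite energy and is attained at the solution of the Poisson equation \cite{KV}. For INS that solution is symmetric, so
\begin{equation}\label{eq:var}
\sigma_\eps^2=2\sup\{\lambda(g)^2/\E(g):g\in H^1(M^K)\text{ symmetric and nonconstant}\}.
\end{equation}
The \emph{decay rate} is $\lim_{\eps\to0}-\eps\log\sigma_\eps^2$, and the \emph{gap} is $2a$ minus the decay rate.

The definition in \cite{DW} uses $T\Var_{\bx}(\theta^{\eps,T})$ with $T=e^{c/\eps}$, and Theorem \ref{thm:time} shows that this gives the same rate. Following \cite{DW}, we call an estimator \emph{essentially unbiased} if its bias is $O(e^{-(a+c_0)/\eps})$ for some $c_0>0$.

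\section{Statement of the main results}\label{sec:results}

\subsection{Multiple well model}

Let $H(x,y)$ be the least $t$ such that $x$ and $y$ lie in the same connected component of $\{V\le t\}$. Put $b_j\doteq V(y_j)$ and $W_1\doteq M$. For $j\ge2$ let
\[
h_j\doteq\min_{i<j}H(y_i,y_j),\qquad W_j\doteq\{x:H(x,y_j)<h_j\}.
\]
A finite set of local minimizers consists of strict ones, so $h_j>b_j$. The \emph{well} $W_j$ is the component of $\{V<h_j\}$ that contains $y_j$, and $V=h_j$ on its boundary. The \emph{critical depth} is $h^*\doteq\max_{j\ge2}(h_j-b_j)$, with $h^*=0$ if $N=1$.

The temperatures enter through
\[
s_n\doteq\sum_{\ell>K-n}\alpha_\ell,\qquad q_n\doteq s_{n+1}-2s_n=\alpha_{K-n}-s_n\quad(0\le n\le K-1),\qquad q^*\doteq\max_nq_n,
\]
and through the function $U(v)\doteq\min_\sigma\sum_\ell\alpha_\ell v_{\sigma(\ell)}$ on $[0,\infty)^K$. Note that $q_0=\alpha_K\le q^*\le1$.

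For a vector of indices $\bj=(j_1,\dots,j_K)\in\{1,\dots,N\}^K$ with $j_1\ne1$, let
\begin{equation}\label{eq:u}
u(\bj)\doteq\min_{k:\,j_k\ne1}U(b_{j_1},\dots,b_{j_{k-1}},h_{j_k},b_{j_{k+1}},\dots,b_{j_K}).
\end{equation}
Thus $u(\bj)$ is the lowest level at which some replica can leave its well when replica $\ell$ sits in $W_{j_\ell}$. For $j\ge2$ define
\begin{equation}\label{eq:Gamma}
\Gamma_j(\al)\doteq\max_{\bj:\,j_1=j}\Big[u(\bj)-2\sum_{\ell=2}^K\alpha_\ell b_{j_\ell}\Big].
\end{equation}
This is a piecewise linear function of $\al$, and it depends on $V$ only through the numbers $b_i$ and $h_i$.

\begin{theorem}\label{thm:main}
Under Condition \ref{con}, for every $\al\in\Delta$,
\begin{equation}\label{eq:main}
\sigma_\eps^2\simeq e^{-(2-q^*)a/\eps}+\sum_{j=2}^N\Cov_{\mu^\eps}(1_A,1_{W_j})^2\,e^{\Gamma_j(\al)/\eps}.
\end{equation}
In particular, suppose the limits $\kappa_j\doteq\lim_{\eps\to0}-\eps\log|\Cov_{\mu^\eps}(1_A,1_{W_j})|\in[0,\infty]$ exist, and put $e_j\doteq\kappa_j-a$. Then the decay rate exists and equals $2a-G(\al)$, where
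\begin{equation}\label{eq:G}
G(\al)\doteq\max\Big\{q^*a,\ \max_{2\le j\le N}\big[\Gamma_j(\al)-2e_j\big]\Big\}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:kappa}
The covariance equals $\mu^\eps(A\cap W_j)\mu^\eps(W_j^c)-\mu^\eps(A\setminus W_j)\mu^\eps(W_j)$, and $\mu^\eps(W_j^c)\simeq1$. Hence
\begin{equation}\label{eq:kappa}
\kappa_j=V(A\cap W_j)\wedge[V(A\setminus W_j)+b_j]
\end{equation}
whenever the two numbers on the right differ. If they coincide, the two products may cancel and \eqref{eq:kappa} is only a lower bound, but \eqref{eq:main} still holds. In all cases $e_j\ge(b_j-a)^+$. From now on we assume, in statements that involve $G$, that the $\kappa_j$ exist. This is always true along a subsequence that does not depend on $K$ or $\al$.
\end{remark}

The first term in \eqref{eq:G} is the gap for independent samples. The others are the price of metastability. The next result transfers the formula to finite simulation times.

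\begin{theorem}\label{thm:time}
The spectral gap $\xi_\eps$ of the INS process satisfies $\xi_\eps\gtrsim e^{-\alpha_Kh^*/\eps}$, and $\xi_\eps\simeq e^{-\alpha_Kh^*/\eps}$ if $N\ge2$. Let $T=e^{c/\eps}$ with $c>\alpha_Kh^*$. In each of the following cases the estimator $\theta$ is essentially unbiased and $T\Var_{\bx}(\theta)/\sigma_\eps^2\to1$.
\begin{enumerate}
\item[(a)] The initial state $\bx$ is arbitrary and $\theta$ is the average of $f(\bX(t))$ over $[T,2T]$.
\item[(b)] $\bx=(y_1,\dots,y_1)$ and $\theta=\theta^{\eps,T}$.
\item[(c)] $\bx$ is arbitrary, $\theta=\theta^{\eps,T}$ and $c>2a+2\alpha_Kh^*$.
\end{enumerate}
\end{theorem}

\begin{remark}
The bounds in \cite{DW} are stated for all initial states without burn-in, but some restriction is necessary. If all replicas start in the interior of $A$, then $f(\bX(t))=1$ for a time of order one. So $E_{\bx}\theta^{\eps,T}$ is at least a constant multiple of $e^{-c/\eps}$, which is much larger than $\mu^\eps(A)$ when $c<a$. The underlying theorems of \cite{DW2} start the process near the global minimum, as in (b).
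\end{remark}

For the geometric sequence $\al^g\doteq(1,1/2,\dots,2^{1-K})$ the formula simplifies.

\begin{corollary}\label{cor:geo}
We have
\[
G(\al^g)=\max\Big\{2^{1-K}a,\ \max_{j\ge2}\,[2^{1-K}h_j-2e_j]\Big\}\le2^{1-K}(a+h^*).
\]
If the global minimum is unique, then for all large $K$ the decay rate is $2a-2^{1-K}H_A$, where $H_A$ is the largest of $a$ and those $h_j$ for which $V(A\cap W_j)=a$.
\end{corollary}

The constant $B$ in \eqref{eq:old} is at least $K$ times the total uphill cost of a path that leads to $y_1$ through the bottom of a deepest well. Thus $B\ge Kh^*$.

\subsection{Optimal temperatures}

The function $G$ extends continuously to the closure $\bar\Delta$. Let $G_K$ be its minimum there. A minimizer with $\alpha_K=0$ is to be approximated from within $\Delta$. Let $r=r(V)$ be the least positive integer such that
\begin{equation}\label{eq:r}
(2^r-1)(b_i-b_j)\ge h^*-(h_j-b_j)\quad\text{for all }i,j\ge2\text{ with }b_i>b_j .
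\end{equation}

Fix $j\ge2$, and let $L$ be a list of at most $K-1$ indices $i$ with $b_i>b_j$, repetitions allowed. Let $n_L(t)$ be the number of its entries with $b_i>t$, and put
\begin{equation}\label{eq:Psi}
\Psi_j(L)\doteq\min_{i\in L\cup\{j\}}\int_{b_j}^\infty\Big[q_{n_L(t)}1_{[b_i,h_i)}(t)-s_{n_L(t)}1_{[b_i,h_i)^c}(t)\Big]dt .
\end{equation}
Since $s_{n+1}=2s_n+q_n$, this is a minimum of linear functions of $q_0,\dots,q_{|L|}$.

\begin{theorem}\label{thm:opt}
\begin{enumerate}
\item[(i)] $2^{1-K}a\le G_K\le2^{1-K}(a+a\wedge h^*)$.
\item[(ii)] Every minimizer satisfies $\alpha_{\ell+1}\le\alpha_\ell/2$ for all $\ell<K$, and $\alpha_\ell=2^{1-\ell}$ for all $\ell\le K-r$.
\item[(iii)] Let $K>r$. The minimizers are exactly the $\al$ for which $q_n=q^*$ when $n\ge r$, and $(q_0,\dots,q_{r-1},q^*)$ minimizes
\begin{equation}\label{eq:red}
\max\Big\{q^*a,\ \max_{j\ge2}\max_{|L|<r}\big[q^*b_j+\Psi_j(L)-2e_j\big]\Big\}
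\end{equation}
subject to $0\le q_0\le\dots\le q_{r-1}\le q^*$ and $\sum_{n<r}2^{-n}q_n+2^{1-r}q^*=2^{2-K}$. For all large $K$, the number $2^KG_K$ and the set of optimal vectors $2^K(\alpha_{K-r+1},\dots,\alpha_K)$ do not depend on $K$.
\item[(iv)] For every integer $n\ge1$ there are a three well potential on the circle with $r(V)=n$ and an arc $A$ such that, for all $K>n$, the unique minimizer is
\[
\alpha_\ell=2^{1-\ell}\quad(\ell\le K-n),\qquad\alpha_\ell=\frac{2^{n+2}}{2^{n+2}+1}\,2^{1-\ell}\quad(\ell>K-n).
\]
\end{enumerate}
\end{theorem}

Both bounds in (i) are attained (Example \ref{ex:closed}). The upper one says that, at the exponential scale, metastability never costs more than one additional replica. Part (iv) shows that $r$ in (ii) cannot be lowered in general. Problem \eqref{eq:red} becomes a linear program once a minimizing $i$ is selected in each $\Psi_j(L)$, so it is solved by finitely many linear programs. We do not have a closed form for its solution that covers all potentials.

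\subsection{Two well model}\label{sec:two}

Let $N=2$. Then $r=1$ and $\Gamma_2=q^*b_2+\alpha_K(h_2-b_2)$, by Lemma \ref{lem:alg}. In the notation of \cite{DW}, $h_2=h_L$ and $b_2=h_L-h_R>0$. If $A$ lies on the side of the shallow well, \eqref{eq:G} agrees with the lower bound of \cite[Theorem 4.4]{DW}, which is therefore tight.

If $A$ lies on the side of the global minimum, then $A\cap W_2=\emptyset$ and $e_2=b_2$. The decay rate is
\[
(2-q^*)a\ \wedge\ \big[2a+(2-q^*)b_2-\alpha_K(h_2-b_2)\big].
\]
The bound in \cite{DW} is $(2-q^*)a\wedge[2a-\alpha_Kh_2]$, which is strictly smaller whenever $\alpha_Kh_2>q^*a$. So the tightness expected in \cite[Remark 4.5]{DW} fails here. This affects the design. The sequence $\al^g$ is the unique minimizer as soon as $2^{1-K}(h_2-a)\le2b_2$, whereas optimizing the bound gives a different highest temperature whenever $a<h_2$ \cite[Theorem 4.6]{DW}.

\subsection{Finite swap rates}

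Let $\sigma^2_{\mathrm{PT}}(F)$ and $\sigma^2_{\mathrm{PT}}(f)$ be the asymptotic variances of the time averages of $F$ and $f$ along the stationary PT process. Both averages estimate $\mu^\eps(A)$.

\begin{theorem}\label{thm:PT}
For any swap rates $\Lambda=\Lambda^\eps\ge1$,
\[
\sigma^2_{\mathrm{PT}}(f)\simeq\sigma_\eps^2,\qquad\sigma^2_{\mathrm{PT}}(F)\simeq\sigma_\eps^2+e^{-a/\eps}/\Lambda .
\]
\end{theorem}

Thus the usual PT estimator reaches the INS rate exactly when $\liminf\eps\log\Lambda\ge a-G(\al)$. With the weights $w$ a swap rate of one suffices, and Theorem \ref{thm:opt} applies to PT unchanged.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with two lemmas, on the wells and on the function $\Gamma_j$. For $j\ge2$ let $p(j)$ be the least index with $H(y_{p(j)},y_j)\le h_j$. Then $p(j)<j$. Define the signed measures $D_1\doteq\delta_{y_1}$ and $D_j\doteq\delta_{y_j}-\delta_{y_{p(j)}}$.

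\begin{lemma}\label{lem:wells}
There is a Borel map $m:M\to\{y_1,\dots,y_N\}$ such that $H(x,m(x))=V(x)$ and
\begin{equation}\label{eq:expand}
\delta_x=\sum_{j=1}^N1_{W_j}(x)D_j+R_x,\qquad R_x\doteq\delta_x-\delta_{m(x)}.
\end{equation}
Moreover $V\ge b_j$ on $W_j$, and $H(x,y_1)\le V(x)+h^*$ for all $x$.
\end{lemma}

\begin{proof}
The function $H$ is continuous and satisfies $V(x)\vee V(z)\le H(x,z)\le H(x,y)\vee H(y,z)$. Fix $x$. For each $t>V(x)$, the component of $\{V<t\}$ that contains $x$ contains a local minimizer. As there are finitely many, some $y_i$ has $H(x,y_i)=V(x)$.

For $t\ge V(x)$ let $i(t)$ be the least index $i$ with $H(x,y_i)\le t$, and set $m(x)\doteq y_{i(V(x))}$. The function $i(\cdot)$ is nonincreasing and eventually equals $1$. By the inequality for $H$, for $j\ge2$,
\[
i(t)=j\iff H(x,y_j)\le t<h_j .
\]
So $i(\cdot)$ takes the value $j\ge2$ exactly when $x\in W_j$, and in that case it jumps from $j$ to $p(j)$ at $t=h_j$. Telescoping gives $\delta_{m(x)}=\sum_j1_{W_j}(x)D_j$.

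If $x\in W_j$ then $j\le i(V(x))$, so $b_j\le V(m(x))\le V(x)$. Finally, $H(x,y_1)$ is the first $t$ with $i(t)=1$. This is either $V(x)$, or $h_j\le b_j+h^*\le V(x)+h^*$ for a well that contains $x$.
\end{proof}

The next lemma holds for every nonincreasing $\al\in[0,\infty)^K$, whether or not $\alpha_1=1$.

\begin{lemma}\label{lem:alg}
For $v\in[0,\infty)^K$ and $j\ge2$,
\begin{gather}
U(v)-2\sum_{\ell\ge2}\alpha_\ell v_\ell\le q^*v_1,\label{eq:static}\\
\Gamma_j=\max_L\ \max_{|L|\le n\le K-1}\big[q_nb_j+\Psi_j(L)\big],\label{eq:list}\\
q^*b_j+\alpha_K(h_j-b_j)\le\Gamma_j\le(q^*h_j)\wedge(q^*b_j+\alpha_Kh^*).\label{eq:bounds}
\end{gather}
\end{lemma}

\begin{proof}
The minimum that defines $U$ pairs the largest entries of $v$ with the smallest $\alpha_\ell$. Hence
\begin{equation}\label{eq:layer}
U(v)=\int_0^\infty s_{\#\{\ell:\,v_\ell>t\}}\,dt .
\end{equation}
Similarly, with $n(t)\doteq\#\{\ell\ge2:v_\ell>t\}$, we have $\sum_{\ell\ge2}\alpha_\ell v_\ell\ge\int_0^\infty s_{n(t)}dt$, with equality if $v_2\le\dots\le v_K$. So the left side of \eqref{eq:static} is at most $\int_0^{v_1}q_{n(t)}dt-\int_{v_1}^\infty s_{n(t)}dt\le q^*v_1$.

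Since $u(\bj)$ is symmetric in $j_2,\dots,j_K$, in \eqref{eq:Gamma} we may assume $b_{j_2}\le\dots\le b_{j_K}$. Take $v_\ell=b_{j_\ell}$, and let $L$ list those $j_\ell$ with $b_{j_\ell}>b_j$. Then $n(t)=n_L(t)$ for $t\ge b_j$, and $n(t)\ge|L|$ for $t<b_j$. Raise one entry with index $i\in L\cup\{j\}$ from $b_i$ to $h_i$. The number of entries above $t$ becomes $n(t)+1$ if $t<b_j$ or $t\in[b_i,h_i)$, and is $n(t)$ otherwise. By \eqref{eq:layer},
\[
u(\bj)-2\sum_{\ell\ge2}\alpha_\ell b_{j_\ell}\le\int_0^{b_j}q_{n(t)}dt+\Psi_j(L).
\]
This proves one inequality in \eqref{eq:list}. For the other, given $L$ and $n$, let $j_2,\dots,j_K$ consist of the entries of $L$, of $n-|L|$ copies of $j$, and of ones. The last display is then an equality, and $n(t)=n$ for $t<b_j$.

The lower bound in \eqref{eq:bounds} is the case $L=\emptyset$. Taking $k=1$ in \eqref{eq:u} and using \eqref{eq:static} gives $\Gamma_j\le q^*h_j$. Taking in \eqref{eq:Psi} an index $i$ with the largest $b_i$ gives $\Psi_j(L)\le q_0(h_i-b_i)\le\alpha_Kh^*$.
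\end{proof}

We abbreviate $U(\bx)\doteq U(V(x_1),\dots,V(x_K))$. Then $\nu(\bx)\simeq e^{-U(\bx)/\eps}$ uniformly in $\bx$, and so
\[
\E(g)\simeq\D(g)\doteq\int|\nabla g|^2e^{-U/\eps}d\bx
\]
uniformly in $g$. Since $V\ge a$ almost everywhere on $A$ and $\mu^\eps(A)\simeq e^{-a/\eps}$,
\begin{equation}\label{eq:lam}
|\lambda_1|(dx)\lesssim e^{-(a\vee V(x))/\eps}dx .
\end{equation}
Also, \eqref{eq:static} and $0<q^*\le1$ give, for all $v$,
\begin{equation}\label{eq:key}
2(a\vee v_1)+2\sum_{\ell\ge2}\alpha_\ell v_\ell-U(v)\ge2(a\vee v_1)-q^*v_1\ge(2-q^*)a .
\end{equation}
Denote the right side of \eqref{eq:main} by $S_\eps$, and note that $\Cov_{\mu^\eps}(1_A,1_{W_j})=\lambda_1(W_j)$.

\subsection{Upper bound on the variance}

We first replace a test function by its local averages.

\begin{lemma}\label{lem:coarse}
For each $\eta>0$ there is $C_\eta<\infty$ with the following property. For each $g\in H^1(M^K)$ there is a bounded Borel function $\bar g$ such that, for all $\eps>0$,
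\begin{enumerate}
\item[(a)] $\int|g-\bar g|^2e^{-U/\eps}d\bx\le C_\eta e^{K\eta/\eps}\D(g)$;
\item[(b)] if $\bx$ and $\bx'$ differ only in coordinate $k$, $v_k\ge H(x_k,x_k')$, and $v_\ell\ge V(x_\ell)$ for $\ell\ne k$, then
\[
|\bar g(\bx)-\bar g(\bx')|^2\le C_\eta e^{(U(v)+K\eta)/\eps}\D(g).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $M$ by finitely many small open geodesic balls on each of which $V$ oscillates by at most $\eta$. Let $O(x)$ be the first ball that contains $x$. Call a product of $K$ of these balls a box. On a box, $U$ oscillates by at most $K\eta$. Let $g_Q$ be the volume average of $g$ over a box $Q$, and set $\bar g(\bx)\doteq g_{O(x_1)\times\dots\times O(x_K)}$.

The Poincar\'e inequality $\int_Q|g-g_Q|^2\le C\int_Q|\nabla g|^2$, summed over the boxes, gives (a). It also gives $|g_Q-g_{Q'}|^2\le C\int_{Q\cup Q'}|\nabla g|^2$ when $Q$ and $Q'$ intersect.

In (b), the points $x_k$ and $x_k'$ lie in a connected subset of $\{V\le v_k\}$. Hence $O(x_k)$ and $O(x_k')$ are joined by a chain of distinct balls that meet this subset, with consecutive balls intersecting. Multiplying by $O(x_\ell)$, $\ell\ne k$, gives a chain of boxes on which $U\le U(v)+K\eta$. Summing along the chain gives (b).
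\end{proof}

We show that $\lambda(g)^2\lesssim S_\eps\D(g)$ uniformly in $g$. By \eqref{eq:var} this gives $\sigma_\eps^2\lesssim S_\eps$. In this argument $\lesssim$ also hides the factor $C_\eta e^{K\eta/\eps}$. That is harmless, because $\eta$ is arbitrary and the final inequality does not involve $\bar g$.

By \eqref{eq:lam} and \eqref{eq:key}, $\lambda(\bx)^2e^{U(\bx)/\eps}\lesssim e^{-(2-q^*)a/\eps}$ almost everywhere. The Cauchy--Schwarz inequality and Lemma \ref{lem:coarse}(a) then give $\lambda(g-\bar g)^2\lesssim S_\eps\D(g)$.

To estimate $\lambda(\bar g)$, write $\lambda_\ell\doteq\mu_\ell$ for $\ell\ge2$ and integrate \eqref{eq:expand}:
\begin{equation}\label{eq:lamexp}
\lambda_\ell=\sum_{j=1}^N\lambda_\ell(W_j)D_j+\int R_x\,\lambda_\ell(dx).
\end{equation}
Assign to $D_j$ the level $b_j$, and to $R_x$ the level $V(x)$. Each of these measures has total variation at most $2$ and is carried by points where $V$ is at most its level.

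Let $\Theta$ be a product of $K$ of these measures, with levels $v=(v_1,\dots,v_K)$. Suppose its $k$th factor is not $D_1$. Expanding the other factors into point masses and applying Lemma \ref{lem:coarse}(b) gives
\begin{equation}\label{eq:Theta}
\Theta(\bar g)^2\lesssim e^{U(v')/\eps}\D(g).
\end{equation}
Here $v'=v$ if the $k$th factor is some $R_x$, and $v'$ is $v$ with $v_k$ raised to $h_j$ if that factor is $D_j$. We are free to choose the best $k$.

Now multiply out \eqref{eq:lamexp} over $\ell=1,\dots,K$. There are $(N+1)^K$ terms, of two kinds.

A term with no factor $R_x$ is $\prod_\ell\lambda_\ell(W_{j_\ell})\,(D_{j_1}\times\dots\times D_{j_K})(\bar g)$. It vanishes if $j_1=1$, because $\lambda_1(M)=0$. Otherwise \eqref{eq:Theta} and $\mu_\ell(W_j)\lesssim e^{-\alpha_\ell b_j/\eps}$ bound its square by
\[
\lambda_1(W_{j_1})^2\exp\Big(\frac1\eps\Big[u(\bj)-2\sum_{\ell\ge2}\alpha_\ell b_{j_\ell}\Big]\Big)\D(g)\le S_\eps\D(g).
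\]

In every other term some factor is an $R_x$, so \eqref{eq:Theta} holds with $v'=v$. By \eqref{eq:lam} and Lemma \ref{lem:wells}, the weight of $\Theta$, as a density in the variables that are integrated, is
\[
\lesssim\exp\Big(-\frac1\eps\Big[(a\vee v_1)+\sum_{\ell\ge2}\alpha_\ell v_\ell\Big]\Big).
\]
By \eqref{eq:key}, the square of such a term is $\lesssim e^{-(2-q^*)a/\eps}\D(g)$. This completes the proof of the upper bound.

\subsection{Lower bound on the variance}

Introduce an extra index $0$ with $b_0\doteq h_0\doteq a$, and use \eqref{eq:u} also for vectors that contain it. Define Lipschitz functions
\[
\chi_0\doteq1\wedge\frac{(V-a+\eps)^+}{\eps},\qquad\chi_1\doteq1,\qquad\chi_j\doteq1_{W_j}\Big(1\wedge\frac{h_j-V}{\eps}\Big)\quad(j\ge2).
\]
By Laplace's principle,
\begin{equation}\label{eq:chi}
\mu_\ell(\chi_j)\simeq\mu_\ell(\chi_j^2)\simeq e^{-\alpha_\ell b_j/\eps},\qquad\mu_\ell(|\nabla\chi_j|^2)\lesssim e^{-\alpha_\ell h_j/\eps}\quad(\text{the latter for }j\ne1).
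\end{equation}

A natural test function is the symmetrization of $\chi_{j_1}(x_1)\cdots\chi_{j_K}(x_K)$, but its terms can cancel under $\lambda$. We avoid this by taking a $K$-fold product of a single function.

\begin{lemma}\label{lem:test}
For every $\bj\in\{0,1,\dots,N\}^K$ with $j_1\ne1$,
\[
\sigma_\eps^2\gtrsim\lambda_1(\chi_{j_1})^2\exp\Big(\frac1\eps\Big[u(\bj)-2\sum_{\ell\ge2}\alpha_\ell b_{j_\ell}\Big]\Big).
\]
\end{lemma}

\begin{proof}
Write $v_k\doteq b_{j_k}$, and let $v_{(1)}\le\dots\le v_{(K)}$ be these numbers in increasing order. For $t\ge v_{(1)}$ put
\[
n(t)\doteq\#\{k:v_k>t\}\le K-1,\qquad\psi(t)\doteq\int_{v_{(1)}}^t\alpha_{K-n(s)}\,ds .
\]
We need two properties of $\psi$. First, $\psi'\ge\alpha_\ell$ to the left of $v_{(\ell)}$ and $\psi'\le\alpha_\ell$ to its right. So $P_\ell\doteq\max_t[\psi(t)-\alpha_\ell t]$ is attained at $v_{(\ell)}$, and
\[
\sum_\ell P_\ell=\sum_k\psi(v_k)-U(v).
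\]
Second, by \eqref{eq:layer}, raising $v_k$ to $h_{j_k}$ increases $U(v)$ by $\psi(h_{j_k})-\psi(v_k)$. Hence
\[
u(\bj)=U(v)+\omega,\qquad\omega\doteq\min_{k:\,j_k\ne1}[\psi(h_{j_k})-\psi(v_k)].
\]

For $z\in\{0,1\}$ let
\[
\phi\doteq z\,e^{\psi(v_1)/2\eps}\chi_{j_1}+\sum_{k=1}^Ke^{\psi(v_k)/2\eps}\chi_{j_k}.
\]
For at least one of the two values of $z$ we have $|\lambda_1(\phi)|\ge\frac12e^{\psi(v_1)/2\eps}|\lambda_1(\chi_{j_1})|$. Fix that value and take $g(\bx)\doteq\prod_\ell\phi(x_\ell)$, which is symmetric. All terms of $\phi$ are nonnegative, so $\mu_\ell(\phi)\gtrsim e^{(\psi(v_\ell)/2-\alpha_\ell v_\ell)/\eps}$. Therefore
\begin{equation}\label{eq:num}
\lambda(g)^2=\lambda_1(\phi)^2\prod_{\ell\ge2}\mu_\ell(\phi)^2\gtrsim\lambda_1(\chi_{j_1})^2\exp\Big(\frac1\eps\Big[\sum_k\psi(v_k)-2\sum_{\ell\ge2}\alpha_\ell v_\ell\Big]\Big).
\end{equation}

For the energy, note that $\psi(v_k)-\alpha_\ell v_k\le P_\ell$. If $j_k\ne1$, then also
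\[
\psi(v_k)-\alpha_\ell h_{j_k}\le\psi(h_{j_k})-\alpha_\ell h_{j_k}-\omega\le P_\ell-\omega .
\]
With \eqref{eq:chi} this gives $\mu_\ell(\phi^2)\lesssim e^{P_\ell/\eps}$ and $\mu_\ell(|\nabla\phi|^2)\lesssim e^{(P_\ell-\omega)/\eps}$. Consequently
\[
\E(g)=\sum_\ell\frac\eps{\alpha_\ell}\mu_\ell(|\nabla\phi|^2)\prod_{k\ne\ell}\mu_k(\phi^2)\lesssim e^{(\sum_\ell P_\ell-\omega)/\eps}=\exp\Big(\frac1\eps\Big[\sum_k\psi(v_k)-u(\bj)\Big]\Big).
\]
Combining this with \eqref{eq:num} and \eqref{eq:var} proves the lemma.
\end{proof}

Choose $n$ with $q_n=q^*$. Apply Lemma \ref{lem:test} with $j_1=0$, the last $n$ indices equal to $0$, and the others equal to $1$. The bracket is $s_{n+1}a-2s_na=q^*a$. Since $\chi_0=1$ almost everywhere on $A$,
\begin{equation}\label{eq:chi0}
\lambda_1(\chi_0)=\mu^\eps(A)(1-\mu^\eps(\chi_0))\simeq e^{-a/\eps}.
\end{equation}
Thus $\sigma_\eps^2\gtrsim e^{-(2-q^*)a/\eps}$.

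For $j\ge2$ the lemma gives $\sigma_\eps^2\gtrsim\lambda_1(\chi_j)^2e^{\Gamma_j/\eps}$. The functions $\chi_j$ and $1_{W_j}$ differ only where $V\ge h_j-\eps$, so \eqref{eq:lam} gives $|\lambda_1(W_j)-\lambda_1(\chi_j)|\lesssim e^{-(a\vee h_j)/\eps}$. Using $\Gamma_j\le q^*h_j$,
\[
\lambda_1(W_j)^2e^{\Gamma_j/\eps}\lesssim\sigma_\eps^2+e^{(q^*h_j-2(a\vee h_j))/\eps}\le\sigma_\eps^2+e^{-(2-q^*)a/\eps}\lesssim\sigma_\eps^2 .
\]
Hence $S_\eps\lesssim\sigma_\eps^2$, and Theorem \ref{thm:main} is proved. \qed

\section{The optimization problem}\label{sec:opt}

We use $q=(q_0,\dots,q_{K-1})$ as coordinates. From $s_{n+1}=2s_n+q_n$ and $\alpha_{K-n}=s_n+q_n$ we obtain
\begin{equation}\label{eq:coord}
q_{n+1}-q_n=\alpha_{K-n-1}-2\alpha_{K-n},\qquad\alpha_1=q_{K-1}+\sum_{n=0}^{K-2}2^{K-2-n}q_n .
\end{equation}
In particular, on $\bar\Delta$,
\begin{equation}\label{eq:qq}
q_0+q^*\ge2^{2-K},\qquad q^*\ge2^{1-K}.
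\end{equation}
Equality holds in the second inequality only for $\al^g$, where every $q_n$ equals $2^{1-K}$. From \eqref{eq:bounds} and $e_j\ge(b_j-a)^+$ we also have
\begin{equation}\label{eq:Gbd}
q^*a\le G(\al)\le q^*a+\alpha_Kh^*.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:geo}]
For $\al^g$ we have $q^*=\alpha_K=2^{1-K}$, so \eqref{eq:bounds} gives $\Gamma_j=2^{1-K}h_j$. The inequality is \eqref{eq:Gbd}. If the global minimum is unique, then $b_j>0$ for $j\ge2$. By Remark \ref{rem:kappa}, $e_j=0$ when $V(A\cap W_j)=a$. Otherwise $e_j$ has a positive lower bound, and the index $j$ does not contribute for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}(i)--(iii)]
Part (i) follows from \eqref{eq:qq} and \eqref{eq:Gbd}. For the upper bound, use both $\al^g$ and $(1,1/2,\dots,2^{2-K},0)$. The latter has $q^*=2^{2-K}$.

For the other parts, extend $G$ by \eqref{eq:G} to all nonincreasing vectors in $[0,\infty)^K$. The functions $q^*$ and $\Gamma_j$ are homogeneous of degree one and $e_j\ge0$, so $G(\al'/t)\le G(\al')/t$ for $t\ge1$. Since $G_K>0$, it follows that
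\begin{equation}\label{eq:principle}
G(\al')\le G_K\quad\text{implies}\quad\alpha_1'\le1 .
\end{equation}
Let $\al$ be a minimizer.

\emph{Step 1: $q$ is nondecreasing.} Put $\hat q_n\doteq\max_{k\le n}q_k\ge0$, and let $\hat s$, $\hat{\al}$ and $\hat\Psi_j$ be the corresponding objects. By \eqref{eq:coord}, $\hat{\al}$ is nonincreasing. Also $\hat s_n\ge s_n$, and the maximum $q^*$ is unchanged. We claim that $\Gamma_j(\hat{\al})\le\Gamma_j(\al)$.

Let $\varphi(n)$ be the least $k$ with $q_k=\hat q_n$. Then $\varphi$ is nondecreasing and $\varphi(n)\le n$. Take a list $L=(i_1,\dots,i_n)$ with $b_{i_1}\ge\dots\ge b_{i_n}>b_j$. Let $L'$ contain $\varphi(k)-\varphi(k-1)$ copies of $i_k$ for each $k$. Then $n_{L'}=\varphi\circ n_L$, so
\[
q_{n_{L'}(t)}=\hat q_{n_L(t)},\qquad s_{n_{L'}(t)}\le s_{n_L(t)}\le\hat s_{n_L(t)}.
\]
Every entry of $L'$ is an entry of $L$, and therefore $\Psi_j(L')\ge\hat\Psi_j(L)$. Moreover $|L'|=\varphi(n)\le\varphi(K-1)$ and $q_{\varphi(K-1)}=q^*$. Thus \eqref{eq:list} gives $\Gamma_j(\al)\ge q^*b_j+\hat\Psi_j(L)$. Maximizing over $L$ proves the claim.

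It follows that $G(\hat{\al})\le G_K$, and so $\hat\alpha_1\le1$ by \eqref{eq:principle}. As $\hat q\ge q$ and all coefficients in the formula for $\alpha_1$ are positive, $\hat q=q$. By \eqref{eq:coord}, this means $\alpha_{\ell+1}\le\alpha_\ell/2$ for all $\ell$.

\emph{Step 2: long lists do not matter.} Let $K>r$, and let $q$ be any nonnegative nondecreasing vector. Then $s_n\ge(2^n-1)q_0$. Suppose $|L|\ge r$, and let $i$ and $i'$ be entries of $L$ with the highest and the lowest bottom. Using $i$ in \eqref{eq:Psi}, and then \eqref{eq:r},
\begin{align*}
\Psi_j(L)&\le q_0(h_i-b_i)-s_{|L|}(b_{i'}-b_j)\\
&\le q_0\big[h^*-(2^r-1)(b_{i'}-b_j)\big]\le q_0(h_j-b_j)=\Psi_j(\emptyset).
\end{align*}
Since $q_{K-1}=q^*$, \eqref{eq:list} now shows that $G$ equals \eqref{eq:red}. In particular $G$ depends only on $q_0,\dots,q_{r-1}$ and $q^*$.

\emph{Step 3: conclusion.} Raising $q_n$ to $q^*$ for all $n\ge r$ leaves $G$ unchanged. It increases $\alpha_1$ strictly, unless these $q_n$ already equal $q^*$. By \eqref{eq:principle}, a minimizer therefore has $q_r=\dots=q_{K-1}$. By \eqref{eq:coord}, this says that $\alpha_\ell=2^{1-\ell}$ for $\ell\le K-r$, and the condition $\alpha_1=1$ becomes the linear constraint in (iii). Conversely, every feasible point in (iii) defines an element of $\bar\Delta$ at which $G$ equals \eqref{eq:red}.

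On the feasible set, $\Gamma_j\le q^*h_j\le2^{r+1-K}h_j$. So for large $K$ the indices with $e_j>0$ can be removed from \eqref{eq:red}. The remaining objective is homogeneous of degree one, and $K$ enters only through the right side of the constraint. This proves the last assertion of (iii).
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:closed}
Several cases can be solved in closed form for any number of wells.

If $2^{1-K}(h_j-a)\le2e_j$ for all $j$, then $G(\al^g)=2^{1-K}a$. By \eqref{eq:qq} and \eqref{eq:Gbd}, $\al^g$ is then the unique minimizer, and the lower bound in Theorem \ref{thm:opt}(i) is attained.

For the other cases, note that $q^*\ge q_0\ge0$, \eqref{eq:qq} and \eqref{eq:bounds} imply
\begin{equation}\label{eq:lowerex}
\Gamma_j\ge q^*b_j+q_0(h_j-b_j)\ge2^{1-K}(h_j\wedge2b_j)\quad\text{on }\bar\Delta .
\end{equation}
So $\al^g$ is also optimal if the maximum in Corollary \ref{cor:geo} is attained by a well with $h_j\le2b_j$.

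Finally, let $A=W_j$ be a deepest well, with $b_j>0$. Then $a=b_j$, $e_j=0$ and $h_j=a+h^*$. By \eqref{eq:lowerex}, $G_K=2^{1-K}(a+a\wedge h^*)$, which is the upper bound in Theorem \ref{thm:opt}(i).
\end{example}

\begin{example}[Proof of Theorem \ref{thm:opt}(iv)]
Let $b\doteq2^{-n}$ and $h\doteq b+4+2^{n+2}$. Let $V$ be a smooth function on the circle whose successive extreme values are $0,\ b+5,\ b,\ h,\ b+4,\ h$. Then
\[
(b_2,h_2)=(b,b+5),\qquad(b_3,h_3)=(b+4,h),\qquad h^*=2^{n+2}.
\]
Condition \eqref{eq:r} reads $4(2^r-1)\ge2^{n+2}-5$, so $r=n$. Let $A\subset W_2$ be a closed arc with $a=b+4$. Then $e_2=0$ and $e_3=b_3$.

Let $K>r$. On the feasible set of \eqref{eq:red}, $q_0\le2^{1-K}\le2^{-r}$. Hence $\Gamma_3-2e_3\le b_3+4-2b_3\le0$, and $j=3$ can be ignored. For $j=2$, a list consists of $k<r$ copies of the index $3$, and \eqref{eq:Psi} equals
\[
\min\{4q_k+q_0,\ 2^{r+2}q_0-4s_k\}.
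\]
The objective is now homogeneous. Up to scaling, the problem is therefore to maximize
\[
J\doteq\sum_{k<r}2^{-k}q_k+2^{1-r}q^*
\]
over $0\le q_0\le\dots\le q_{r-1}\le q^*\le1$, subject to
\[
\min\{4q_k+q_0,\ 2^{r+2}q_0-4s_k\}\le\rho\doteq4+b(1-q^*)\qquad(0\le k<r).
\]
The point $q_0=\dots=q_{r-1}=4/5$, $q^*=1$ is feasible and has $J>8/5$. We show that it is the only maximizer.

Suppose that $2^{r+2}q_0-4s_k\le\rho$ for some $k<r$. Since $s_k\le2^{r-1}-1$, we get $q_0\le\frac12+2^{-2r-2}\le\frac9{16}$. Then $J\le q_0+1\le25/16<8/5$.

Otherwise $4q_k+q_0\le\rho$ for all $k<r$, and in particular $q_0\le\rho/5$. Then
\[
J\le q_0+(1-2^{1-r})\frac{\rho-q_0}4+2^{1-r}q^*\le(2-2^{1-r})\frac\rho5+2^{1-r}q^*,
\]
with equality throughout only if $q_k=\rho/5$ for all $k<r$. The right side is strictly increasing in $q^*$, because $2b/5<2^{1-r}$. So the stated point is the unique maximizer.

At this point $\alpha_{K-k}=2^{k+2}/5$ for $k<r$ and $\alpha_{K-r}=(2^{r+2}+1)/5$, before normalization. Scaling so that $\alpha_{K-r}=2^{1-K+r}$ gives the sequence in (iv). \qed
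\end{example}

The mechanism in this example needs a third well. Replicas trapped in $W_3$ lie above a replica at the bottom of $W_2$. They take the highest temperatures, and so delay its escape. Any group of fewer than $r$ such replicas stays trapped long enough to matter, and so $r$ temperatures have to be raised together.

\section{Appendix}

\subsection{Proof of Theorem \ref{thm:time}}

\emph{Spectral gap.} Let $\by\doteq(y_1,\dots,y_1)$. Given $\bx$, replace its coordinates by $y_1$ one at a time, in order of decreasing potential. At each step the coordinate that moves has the largest potential, and raising the largest entry of $v$ by $h^*$ increases $U(v)$ by $\alpha_Kh^*$. By Lemmas \ref{lem:wells} and \ref{lem:coarse}(b),
\[
|\bar g(\bx)-\bar g(\by)|^2\le K^2C_\eta e^{(U(\bx)+\alpha_Kh^*+K\eta)/\eps}\D(g).
\]
Integrate against $\nu$, add Lemma \ref{lem:coarse}(a), and let $\eta\to0$. This gives $\Var_\nu(g)\lesssim e^{\alpha_Kh^*/\eps}\E(g)$.

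If $N\ge2$, take $j$ with $h_j-b_j=h^*$ and $g(\bx)=\sum_\ell\chi_j(x_\ell)$. The function $\chi_j$ equals $1$ near $y_j$ and $0$ near $y_1$. So $\Var_\nu(g)\ge\Var_{\mu_K}(\chi_j)\gtrsim e^{-\alpha_Kb_j/\eps}$, while $\E(g)\lesssim e^{-\alpha_Kh_j/\eps}$. This gives the reverse bound.

\emph{Stationary start.} Let $I(s,t)\doteq\int_s^t[f(\bX(\tau))-\mu^\eps(A)]\,d\tau$, and let $\varrho$ be the spectral measure of $f-\mu^\eps(A)$, which is carried by $[\xi_\eps,\infty)$. Then $\sigma_\eps^2=2\int\xi^{-1}\varrho(d\xi)$ and
\[
E_\nu I(0,t)^2=2\int\Big[\frac t\xi-\frac{1-e^{-t\xi}}{\xi^2}\Big]\varrho(d\xi).
\]
Hence
\begin{equation}\label{eq:stat}
\Big(1-\frac1{t\xi_\eps}\Big)t\sigma_\eps^2\le E_\nu I(0,t)^2\le t\sigma_\eps^2 .
\end{equation}

\emph{A density bound.} We use the Harnack inequality of Krylov and Safonov \cite{KS}. It states that a nonnegative solution $z$ of a uniformly parabolic equation $\partial_tz=\sum a_{ik}\partial_{ik}z+\sum\beta_i\partial_iz$ with bounded coefficients on $(0,3)\times\{|x|<3\}$ satisfies $z(1,0)\le C\inf_{|x|<1}z(2,x)$. The constant depends only on the dimension and on the bounds for the coefficients and the ellipticity.

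In normal coordinates at $\bx$, with space and time both rescaled by $\eps$, the INS generator satisfies these hypotheses uniformly in $\bx$ and $\eps$. So for continuous $g\ge0$, the semigroup obeys $P_\eps g(\bx)\le CP_{2\eps}g(\bx')$ for all $\bx'$ within distance $\eps$ of $\bx$. This ball has $\nu$-measure $\gtrsim e^{-U(\bx)/\eps}$, and $\nu$ is invariant. Integrating over the ball gives, uniformly in $\bx$,
\begin{equation}\label{eq:dens}
P_{\bx}(\bX(\eps)\in\cdot\,)\lesssim e^{U(\bx)/\eps}\,\nu .
\end{equation}

\emph{Conclusion.} Let $t_0\doteq e^{c'/\eps}$ with $\alpha_Kh^*<c'<c$. By \eqref{eq:dens} and the spectral gap, for $t\ge t_0$ the law of $\bX(t)$ is within $\exp(-e^{\eta/\eps})$ of $\nu$ in total variation, for some $\eta>0$. The variables $I(T,2T)$ and $I(t_0,T)$ are bounded by $T$. Their first two moments therefore agree with the stationary ones, up to errors smaller than every exponential in $1/\eps$. Since $\sigma_\eps^2\gtrsim e^{-2a/\eps}$ by Theorem \ref{thm:main}, (a) follows from \eqref{eq:stat}.

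For (b) and (c) it remains to show that, for some $c_0>0$,
\begin{equation}\label{eq:init}
E_{\bx}I(0,t_0)^2=o(T\sigma_\eps^2),\qquad E_{\bx}|I(0,t_0)|=O(Te^{-(a+c_0)/\eps}).
\end{equation}
In case (c), choose $c'$ so that also $2c'+2a<c$, and use $|I(0,t_0)|\le t_0$.

In case (b) we have $U(\bx)=0$. So \eqref{eq:dens} and \eqref{eq:stat} give $E_{\bx}I(\eps,t_0)^2\lesssim t_0\sigma_\eps^2$ and $E_{\bx}|I(\eps,t_0)|\lesssim t_0\mu^\eps(A)$. For the interval $[0,\eps]$, we may remove a null set from $A$ so that $A\subset\{V\ge a\}$. Then $f(\bX(t))=0$ until some $V(X_i(t))$ reaches $a$. Each $V(X_i)$ starts at $0$, has bounded drift, and has quadratic variation $O(\eps^2)$ on $[0,\eps]$. By the exponential martingale inequality, it reaches $a$ by time $\eps$ with probability at most $e^{-c_1/\eps^2}$, for some $c_1>0$. Outside these events $|I(0,\eps)|\le\mu^\eps(A)$. This proves \eqref{eq:init}. \qed

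\subsection{Proof of Theorem \ref{thm:PT}}

We use the variational formula of Section \ref{sec:mcmc} with the form $\E_0+\Lambda\J$. For symmetric $g$ we have $\J(g)=0$ and $\Cov_\pi(F,g)=\Cov_\pi(f,g)=\lambda(g)$. So both variances are at least $\sigma_\eps^2$.

For $g(\bx)=\chi_0(x_1)$, \eqref{eq:chi0} and \eqref{eq:chi} give $\Cov_\pi(F,g)\simeq e^{-a/\eps}$, $\E_0(g)\lesssim e^{-a/\eps}$ and $\J(g)\le2\mu_1(\chi_0^2)\lesssim e^{-a/\eps}$. Hence $\sigma^2_{\mathrm{PT}}(F)\gtrsim e^{-a/\eps}/\Lambda$.

For the upper bounds, let $\Pi g(\bx)\doteq\sum_\sigma w(\bx_\sigma)g(\bx_\sigma)$. This is the orthogonal projection in $L^2(\pi)$ onto the symmetric functions, and $f=\Pi F$. Among the permutations of a given point, fix one, $\bx^*$, whose potentials are in increasing order. Every other permutation $\bx$ reaches $\bx^*$ by at most $K^2$ adjacent transpositions, none of which decreases $\pi$. So $\pi(\bx)[g(\bx)-g(\bx^*)]^2$ is at most $K^2$ times the sum of the integrands of $\J$ along this path. The weighted mean $\Pi g$ minimizes the weighted square deviation over the permutations. Summing over them and integrating gives
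\[
\|g-\Pi g\|_{L^2(\pi)}^2\le C\J(g).
\]

Next, $\sum_\sigma\nabla[w(\bx_\sigma)]=0$, and so
\[
\nabla\Pi g(\bx)=\sum_\sigma w(\bx_\sigma)\nabla[g(\bx_\sigma)]+\sum_\sigma\nabla[w(\bx_\sigma)]\,[g(\bx_\sigma)-\Pi g(\bx)].
\]
Since $|\nabla w|\le Cw/\eps$, Jensen's inequality gives
\[
|\nabla\Pi g|^2\le2\Pi(|\nabla g|^2)+C\eps^{-2}\Pi((g-\Pi g)^2).
\]
Integrating, $\E(\Pi g)\lesssim\E_0(g)+\J(g)$. By \eqref{eq:var} and $\Lambda\ge1$,
\[
\Cov_\pi(f,g)^2=\lambda(\Pi g)^2\lesssim\sigma_\eps^2\,[\E_0(g)+\Lambda\J(g)].
\]
This is the bound for $f$. The bound for $F$ follows, because
\[
|\Cov_\pi(F,g)-\Cov_\pi(f,g)|^2=\Big|\int F\,(g-\Pi g)\,d\pi\Big|^2\le C\mu^\eps(A)\J(g).\qquad\qed
\]

\begin{thebibliography}{99}

\bibitem{BGK} A. Bovier, V. Gayrard and M. Klein. Metastability in reversible diffusion processes II: precise asymptotics for small eigenvalues. \emph{J. Eur. Math. Soc.} 7 (2005), 69--99.

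\bibitem{DLPD} P. Dupuis, Y. Liu, N. Plattner and J. D. Doll. On the infinite swapping limit for parallel tempering. \emph{Multiscale Model. Simul.} 10 (2012), 986--1022.

\bibitem{DW} P. Dupuis and G.-J. Wu. Analysis and optimization of certain parallel Monte Carlo methods in the low temperature limit. arXiv:2011.05423. Statement numbers refer to the arXiv version.

\bibitem{DW2} P. Dupuis and G.-J. Wu. Large deviation properties of the empirical measure of a metastable small noise diffusion. arXiv:2002.12722.

\bibitem{DWS} P. Dupuis, G.-J. Wu and M. Snarski. Infinite swapping using IID samples. arXiv:1811.01406.

\bibitem{Gey} C. J. Geyer. Markov chain Monte Carlo maximum likelihood. In \emph{Computing Science and Statistics: Proceedings of the 23rd Symposium on the Interface} (1991), 156--163.

\bibitem{HKS} R. Holley, S. Kusuoka and D. Stroock. Asymptotics of the spectral gap with applications to the theory of simulated annealing. \emph{J. Funct. Anal.} 83 (1989), 333--347.

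\bibitem{KV} C. Kipnis and S. R. S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104 (1986), 1--19.

\bibitem{KS} N. V. Krylov and M. V. Safonov. A certain property of solutions of parabolic equations with measurable coefficients. \emph{Math. USSR-Izv.} 16 (1981), 151--164.

\bibitem{MSTW} G. Menz, A. Schlichting, W. Tang and T. Wu. Ergodicity of the infinite swapping algorithm at low temperature. arXiv:1811.10174.

\bibitem{Rud} P. Rudzis. Spectral gap bounds for parallel tempering derived from the partition function. arXiv:2612.04551.

\bibitem{Son} S. Son. Rapid convergence of tempering chains to multimodal Gibbs measures. arXiv:2604.04823.

\bibitem{SW} R. H. Swendsen and J.-S. Wang. Replica Monte Carlo simulation of spin-glasses. \emph{Phys. Rev. Lett.} 57 (1986), 2607--2609.

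\end{thebibliography}

\end{document}
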